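# CONSTRUCTION OF MINIMAX SUPERSATURATED DESIGNS

Claude

*Autonomous unpublished manuscript*

The largest aliasing between two factors of a supersaturated design is at least the average aliasing, for which a lower bound was used by Xu and Wu [*Ann. Statist.* **33** (2005) 2811–2836]. This bound is shown to be asymptotically sharp for the largest aliasing itself. The result holds for every number of levels $s$, prime power or not, for all large run sizes $N$ divisible by $s$, and for up to $(N/s)^{3/2}$ factors. For two levels, designs that attain the Welch bound exactly are constructed, with limiting ratios of factors to runs that fill the interval $[1,\infty)$. They give new infinite families of real equiangular tight frames, quasi-symmetric designs and codes meeting the Grey–Rankin bound. The constructions combine weighing matrices over finite fields with resolvable graph decompositions.

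**1. Introduction.** Screening experiments often involve more factors than there are runs. A supersaturated design (SSD) accommodates them by allowing the factors to be partially aliased. The analysis assumes that few factors are active, and it can succeed only if no inactive factor closely imitates an active one. Booth and Cox [2] therefore proposed to minimize the largest correlation between two columns. We call this the *minimax* criterion. They also introduced the average criterion $E(s^2)$, on which most later work has been based.

Lower bounds for $E(s^2)$, and designs attaining them, were given by Nguyen [22], Tang and Wu [25] and Bulutoglu and Cheng [4], among others. Yamada and Lin [29] extended both criteria to more than two levels. Xu and Wu [28] expressed the extensions through the projected $A_2$ values of pairs of columns, and constructed designs that are optimal on average when the number of levels $s$ is a prime power. Sun, Lin and Liu [24] gave constructions in which the largest aliasing is controlled by that of smaller source designs.

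Much less is known about the minimax criterion. In the designs of Theorem 7 of [28], the largest projected $A_2$ value is $(s-1)^2/s^2$ for every run size $N$, although the lower bound is of order $1/N$. Random designs miss that bound by a logarithmic factor. Cheng and Tang [7] bounded the number of two-level columns that a given largest correlation permits.

For two levels, the ideal is a matrix of signs whose columns attain the Welch bound [26]. Such matrices are equivalent to certain quasi-symmetric designs and to binary codes meeting the Grey–Rankin bound [10, 21]. The families known to us have about twice as many columns as rows [3], or come from resolvable Steiner systems [10, 15]. The entries may also be allowed to be arbitrary real numbers, which gives the real equiangular tight frames. Even then, in the families known to us [11], the ratio of columns to rows tends to 1, to infinity, to an integer $k$ or to $k/(k-1)$. Section 2 reviews these criteria and connections.

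Section 3 states the main results. The first determines the minimax value asymptotically, for any $s$ and any degree of saturation. The second gives two-level designs that attain the Welch bound exactly, for a dense set of limiting ratios.

Section 4 describes the constructions. Their common starting point is the use of Steiner systems by Goethals and Seidel [13], Fickus, Mixon and Tremain [12] and Jasper, Mixon and Fickus [15]. There, the pairs of a large set are partitioned into complete graphs, and the ratio of columns to rows is essentially the block size. We replace the complete graph by the aliasing graph of a small design in which all nonzero aliasing is equal. The ratio is then that of the small design, and it need not be an integer. Section 5 contains the proofs. Section 6 lists some parameters and compares the designs with existing ones.

**2. Optimality criteria.** An $SSD(N,s^m)$ is an $N\times m$ matrix over $Z_s=\{0,\ldots,s-1\}$ that is *balanced*, that is, each level occurs $N/s$ times in each column. Its *degree of saturation* is $c=m(s-1)/N$.

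2.1. *The minimax criterion.* Let $\omega=e^{2\pi i/s}$ and $\chi_u(\ell)=\omega^{u\ell}$. Throughout, $u$ and $u'$ range over $1,\ldots,s-1$. For columns $\mathbf x$ and $\mathbf y$ of length $N$, put

$$(1)\qquad \langle \mathbf x,\mathbf y\rangle_{uu'}=\frac1N\sum_{i=1}^N\chi_u(x_i)\overline{\chi_{u'}(y_i)},\qquad A_2(\mathbf x,\mathbf y)=\sum_{u,u'}|\langle \mathbf x,\mathbf y\rangle_{uu'}|^2 .$$

This is the projected $A_2$ value of [28], and $NA_2(\mathbf x,\mathbf y)$ is the $\chi^2$ statistic of [29]. Let $\mu_s(N,m)$ be the minimum, over all $SSD(N,s^m)$, of the largest projected $A_2$ value.

By Lemma 2 of [28], the sum of the projected $A_2$ values is at least $m(s-1)(ms-m-N+1)/[2(N-1)]$. Dividing by $\binom m2$ gives, for $c\ge1$,

$$(2)\qquad \mu_s(N,m)\ \ge\ \frac{(s-1)^2}{N}\Bigl(1-\frac1c\Bigr).$$

2.2. *Two-level designs and connections.* Let $X$ be an $N\times m$ matrix with entries $\pm1$, where $m>N$, and write $X^TX=(s_{ij})$. The Welch bound is

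$$(3)\qquad \max_{i<j}s_{ij}^2\ \ge\ \binom m2^{-1}\sum_{i<j}s_{ij}^2\ \ge\ \frac{N(m-N)}{m-1}.$$

Both inequalities are equalities if and only if $XX^T=mI$ and all $|s_{ij}|$, $i<j$, have a common value $h$. We then call $X$ *equiangular*.

By changing signs of rows, the first column can be made the intercept. The other $m-1$ columns of an equiangular $X$ then form a design that is optimal under both the $UE(s^2)$ criterion of Jones and Majumdar [16] and the corresponding minimax criterion. Its column sums are $\pm h$ rather than $0$. Exact balance would restrict the ratio, since a balanced two-level design can attain the $E(s^2)$ bound of [22, 25] only if $N-1$ divides its number of factors.

The next lemma collects known facts; see [10, 21].

LEMMA 1. *Suppose $X$ is equiangular and $1<N<m-1$.*

(i) *The columns form a real equiangular tight frame, and so determine a strongly regular graph on $m-1$ vertices.*

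(ii) *The columns and their negatives form a binary code of length $N$, size $2m$ and distance $(N-h)/2$ that meets the Grey–Rankin bound.*

(iii) *There is a quasi-symmetric $2$-design with $N$ points, $m-1$ blocks of size $(N-h)/2$, and intersection numbers $(N-h)/4$ and $(N-3h)/4$.*

**3. Some optimality results.**

3.1. *The minimax value.*

THEOREM 1. *Fix any integer $s\ge2$. As $N\to\infty$ through multiples of $s$,*

$$\mu_s(N,m)=\frac{(s-1)^2}{N}\Bigl(1-\frac{N}{m(s-1)}+o(1)\Bigr),$$

*uniformly for $N/(s-1)\le m\le (N/s)^{3/2}$.*

Thus, to first order, the worst pair of columns need be no worse than the average pair of the best design. When $c$ is bounded away from 1, the same designs are asymptotically optimal under the overall $A_2$ criterion, and almost all their pairs are almost equally aliased. For $s=2$, the smallest attainable value of $\max|s_{ij}|$ is

$$\sqrt{N(1-N/m)}+o(\sqrt N).$$

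3.2. *Exactly optimal designs.* Call $(q,a,b)$ *admissible* if $q\equiv1\pmod 4$ is a prime power, $a$ and $b$ are positive integers with $a+b=q+1$, and $ab(ab+b-a)$ is coprime to $q^2-1$.

THEOREM 2. *Suppose $(q,a,b)$ is admissible. For infinitely many positive integers $r$, the number*

$$h=\frac{rab+b-a}{q+1}$$

*is an integer, and there is a Hadamard matrix of order $m=(q+1)rh$ whose rows split into two equiangular matrices with $(ra+1)h$ and $(rb-1)h$ rows. In both, $s_{ij}=\pm h$ for all $i\ne j$.*

No unproved case of the Hadamard conjecture is assumed. The matrices are balancedly splittable in the sense of Kharaghani and Suda [18]. As $r\to\infty$, the two ratios of columns to rows tend to $(q+1)/a$ and $(q+1)/b$.

COROLLARY 1. *For every real $c\ge1$, there are equiangular $N\times m$ sign matrices with $N\to\infty$ and $m/N\to c$. Hence the frames, codes and quasi-symmetric designs of Lemma 1 exist with every limiting ratio $c\geq 1$.*

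**4. Construction.** The statements are collected here and proved in Section 5.

Let $\Gamma$ be a graph on $k$ vertices. A $\Gamma$-*factor* on a set of $v$ vertices is a union of $v/k$ vertex-disjoint copies of $\Gamma$. Both constructions use the following special case of Keevash's theorem on resolvable decompositions of typical regular graphs and hypergraphs ([17], Section 7).

LEMMA 2. *Let $\Gamma$ be a $d$-regular graph on $k$ vertices, $d\ge1$, and let $j\ge0$. If $v$ is sufficiently large, $k\mid v$ and $d\mid v-1-j$, then the complement of any $j$-regular graph on $v$ vertices is an edge-disjoint union of $\Gamma$-factors.*

4.1. *Resolvable weighing matrices.* Let $q$ be an odd prime power and $F_q$ the field of $q$ elements. For $x,y\in F_q^2$, write $[x,y]=x_1y_2-x_2y_1$. Choose one vector from each pair $\pm x$ of nonzero vectors, and index the rows and columns of a real matrix $E$ by the chosen vectors. Put $E_{xy}=1$ if $[x,y]=1$, $E_{xy}=-1$ if $[x,y]=-1$, and $E_{xy}=0$ otherwise. This is a classical weighing matrix (see [1]). Define the matrix of order $q^2-1$

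$$W=\begin{pmatrix}E&I\\ I&E\end{pmatrix}.$$

Each of the $q+1$ one-dimensional subspaces of $F_q^2$ defines a *class* of $q-1$ rows of $W$, namely the rows in either half whose label lies in that subspace. Order the classes arbitrarily, and let $W_a$ consist of the rows in the first $a$ classes.

LEMMA 3. (i) *$WW^T=(q+1)I$.*

(ii) *Every column of $W$ has exactly one nonzero entry in each class.*

(iii) *For $0\le a\le q+1$, $W_a^TW_a=aI+S_a$, where $S_a$ has zero diagonal and entries $0,\pm1$. The graph $\Gamma_a$ of the nonzero entries of $S_a$ is regular of degree $a(q+1-a)$.*

The same $W$ serves for $a$ and for $a+1$. The next construction uses many $\Gamma_a$-factors and exactly one $\Gamma_{a+1}$-factor.

THEOREM 3. *Let $q$ be an odd prime power and $a+b=q+1$ with $a,b\ge1$. Suppose that $v=rab+b-a$ is a sufficiently large multiple of $q^2-1$, and that Hadamard matrices of orders $r$ and $h=v/(q+1)$ exist. Then a Hadamard matrix with the properties in Theorem 2 exists for this $r$.*

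When $b=1$, the graph $\Gamma_a$ is a union of complete graphs and $\Gamma_{a+1}$ is empty. Theorem 3 then reduces to the construction in [10, 15].

EXAMPLE 1. Take $q=9$, $a=7$ and $b=3$. The graphs $\Gamma_7$ and $\Gamma_8$ have 80 vertices and degrees 21 and 16. The complete graph on $v=21r-4$ vertices is split into one $\Gamma_8$-factor and $r-1$ $\Gamma_7$-factors. With $h=v/10$, we obtain equiangular matrices with $10rh$ columns and with $(7r+1)h$ and $(3r-1)h$ rows. The limiting ratios are $10/7$ and $10/3$.

4.2. *Weighted arrays.* For general $s$, no difference matrices or saturated orthogonal arrays of the required sizes are available. We work with approximate substitutes and round at the end. Constants in $O(\cdot)$ may depend on $s$.

A *weighted array* has entries $(\theta,\ell)$, with a weight $\theta\in[0,1]$ and a level $\ell\in Z_s$. An ordinary level has weight 1, and an entry of weight 0 is *blank*. Put

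$$\chi_u(\theta,\ell)=\theta\omega^{u\ell},\qquad (\theta,\ell)+(\theta',\ell')=(\theta\theta',\ell+\ell').$$

Definition (1) applies to weighted columns, with $N$ replaced by their length. We also write

$$\alpha(\mathbf x,\mathbf y)=\sum_u|\langle \mathbf x,\mathbf y\rangle_{uu}|^2 .$$

A column is *centered* if $\sum_i\chi_u(x_i)=0$ for all $u$. Its *defect* is one minus the mean of its squared weights, and the defect of an array is the largest defect of a column.

The *Kronecker sum* of two columns has entries $x_i+x'_j$. Under this operation the quantities $\langle\cdot,\cdot\rangle_{uu'}$ multiply, and the defect is at most the sum of the defects.

For a prime $p\equiv1\pmod s$, let $\operatorname{ind}$ be a homomorphism from $F_p^*$ onto $Z_s$. Let $x_0,\ldots,x_p$ span the one-dimensional subspaces of $F_p^2$. The generalized conference matrix $C_p$ (see [1]) has a blank diagonal and off-diagonal entries $\operatorname{ind}[x_i,x_j]$. For $j\ne j'$, the ratio $[x_i,x_j]/[x_i,x_{j'}]$ runs through $F_p^*$ as $i$ runs through the other indices. Hence

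$$(4)\qquad \chi_u(C_p)\text{ has orthogonal rows and orthogonal columns, each of squared norm }p.$$

By the prime number theorem for progressions, the largest such order $p+1\le n$ is $n(1-O(\log^{-2}n))$.

The first lemma replaces a saturated orthogonal array.

LEMMA 4. *Fix $\eta>0$. For all large $n$, there is a weighted array $Q$ with $n$ rows, at least $(1-\eta)n/(s-1)$ centered columns and defect $O(\log^{-2}n)$, such that $\langle \mathbf x,\mathbf y\rangle_{uu'}=0$ unless $\mathbf x$ and $\mathbf y$ are the same column and $u=u'$.*

The second replaces $W_a$. We say that an array has *aliasing graph* $\Gamma$ *with bound* $w$ if $\Gamma$ is a graph on its columns, $\alpha\le w$ for adjacent columns, and $\alpha=0$ for distinct nonadjacent columns.

LEMMA 5. *Let $c>1$ and $0<\eta<1/4$. There is a weighted array $M$ with $n_0$ rows, $k\ge(1+2\eta)cn_0$ columns and defect at most $\eta$, which has an aliasing graph of maximum degree $\Delta\ge1$ with a bound $w$ satisfying*

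$$w\Delta\le(s-1)\{(1+4\eta)c-1\}.$$

4.3. *Spreading and rounding.* The next lemma spreads the aliasing of $M$ evenly over a large array.

LEMMA 6. *Let $M$ have $n_0$ rows, $k$ columns, defect $\delta_M$ and aliasing graph $\Gamma$ with bound $w$. Suppose there are $r$ edge-disjoint $\Gamma$-factors on $v$ vertices, where $r-1\equiv1\pmod s$ is prime. Let $Q$ be as in Lemma 4, with $n_1$ rows, at least $v/k$ columns and defect $\delta_Q$. Then there is a weighted array with $rn_0n_1$ rows, $rv$ centered columns and defect at most $1/r+\delta_M+\delta_Q$, in which $A_2\le w/r^2$ for every pair of columns.*

The last lemma removes the weights.

LEMMA 7. *Suppose $s\mid N$ and a weighted array has $N$ rows, $m$ centered columns and defect at most $\delta$, where $\delta\ge1/N$. Then its columns can be replaced by balanced ordinary columns in such a way that $\sqrt{A_2}$ changes, for every pair, by*

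$$O\Bigl(\sqrt{\frac{\delta}{N}\log\Bigl(2+\frac{m}{\delta N}\Bigr)}\Bigr).$$

**5. Some proofs.** We begin with the exact construction.

PROOF OF LEMMA 3. (i) The matrix $E$ is skew-symmetric. The equation $[x,y]=1$ has $q$ solutions $y$, no two of which are opposite, so each row of $E$ has $q$ nonzero entries.

If distinct labels $x,x'$ are linearly dependent, then $x'\ne\pm x$ and their rows have disjoint supports. If they are independent, each of the systems

$$([x,y],[x',y])=(1,1),\qquad([x,y],[x',y])=(1,-1)$$

has one solution. The two rows then overlap in exactly two positions, with products $1$ and $-1$. Thus $EE^T=qI$. Since $E+E^T=0$, it follows that $WW^T=(q+1)I$.

(ii) Fix a subspace $L$ and a column with label $y$. If $y\notin L$, exactly one chosen $x\in L$ has $[x,y]=\pm1$, and the identity block contributes nothing to the class. If $y\in L$, the block $E$ contributes nothing and the identity block contributes one entry.

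(iii) Two columns in the same half of $W$ overlap in at most two rows, by the proof of (i) and skew-symmetry. Columns with labels $y,y'$ in different halves can overlap only in one row labeled $y$ and one row labeled $y'$. The columns of $W$ are orthogonal, so any overlap consists of two rows with opposite products. A partial sum of these products is $0$ or $\pm1$. Together with (ii), this gives the form of $W_a^TW_a$.

Finally, $W_aW_a^T=(q+1)I$ implies $(aI+S_a)^2=(q+1)(aI+S_a)$. Comparing diagonal entries shows that every vertex has degree $a(q+1)-a^2$. $\square$

PROOF OF THEOREM 3. The degrees of $\Gamma_a$ and $\Gamma_{a+1}$ are $ab$ and $(a+1)(b-1)$, and

$$v-1-(a+1)(b-1)=(r-1)ab.$$

Place a $\Gamma_{a+1}$-factor $\mathcal F_1$ on $v$ vertices. By Lemma 2, the remaining pairs split into $\Gamma_a$-factors $\mathcal F_2,\ldots,\mathcal F_r$. Put $a_1=a+1$ and $a_x=a$ for $x>1$.

For each $x$, form a $v\times v$ matrix $B_x$ with columns indexed by the vertices, as the direct sum of one copy of $W$ for each copy of $\Gamma_{a_x}$ in $\mathcal F_x$. Pool the corresponding row classes of these copies. This gives $q+1$ classes of $(q-1)v/(q^2-1)=h$ rows each. The rows in the first $a_x$ classes give the column Gram matrix $a_xI+T_x$, where $T_x$ is a signed adjacency matrix of $\mathcal F_x$.

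Multiply each class on the left by a Hadamard matrix of order $h$, and call the result $Y_x$. By Lemma 3(ii), all entries of $Y_x$ are $\pm1$. By Lemma 3(i), $Y_xY_x^T=h(q+1)I=vI$. The first $a_x$ classes form a submatrix $Z_x$ with

$$Z_x^TZ_x=h(a_xI+T_x).$$

Let $G_1,\ldots,G_r$ be the rows of a Hadamard matrix of order $r$. The row juxtaposition of the matrices $G_x\otimes Y_x$ is a Hadamard matrix of order $m=rv$. Let $X$ be the row juxtaposition of the matrices $G_x\otimes Z_x$. It has $(ra+1)h$ rows. Since $\sum_xG_x^TG_x=rI$,

$$(5)\qquad h^{-1}X^TX=raI+G_1^TG_1\otimes I+\sum_{x=1}^rG_x^TG_x\otimes T_x .$$

The columns of $X$ are indexed by pairs $(y,g)$, where $1\le y\le r$ and $g$ is a vertex. Consider two distinct columns $(y,g)$ and $(y',g')$. If $g=g'$, only the second term of (5) contributes, and it contributes $\pm1$. If $g\ne g'$, the pair $\{g,g'\}$ is an edge of exactly one $\mathcal F_x$, so the entry is again $\pm1$. As $XX^T=mI$, the matrix $X$ is equiangular.

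The remaining $(rb-1)h$ rows are orthogonal and give the column Gram matrix $mI-X^TX$. They are therefore equiangular as well. $\square$

To obtain both Hadamard orders we use two known results. Graham and Shparlinski [14] earlier combined results of these two kinds to construct partial Hadamard matrices.

(a) There is an absolute constant $C$ such that a Hadamard matrix of order $2^tn$ exists whenever $n$ is odd and $t\ge\frac38\log_2n+C$ (Craigen, Holzmann and Kharaghani [8]).

(b) If the modulus $R$ tends to infinity with its prime factors in a fixed finite set, the least prime in any reduced residue class modulo $R$ is at most $R^{12/5+o(1)}$ (see Chang [6]). We need only the bound $O(R^3)$.

PROOF OF THEOREM 2. Let $t$ be large and $R=2^t(q^2-1)$. By admissibility, the congruence

$$abp\equiv-(ab+b-a)\pmod R$$

defines a reduced residue class. By (b), it contains a prime $p=O(2^{3t})$, with a constant depending on $q$. Put $r=p+1$. Then $v=rab+b-a$ is a positive multiple of $R$, so $v$ and $r$ tend to infinity with $t$.

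The numbers $a$ and $b$ are odd and $a+b\equiv2\pmod4$, so $a\equiv b\pmod 4$. Since $4\mid v$, we have $4\mid r$. Hence $p\equiv3\pmod4$, and Paley's construction gives a Hadamard matrix of order $r$.

The number $h=v/(q+1)$ is a multiple of $2^t$, and its odd part is $O(2^{2t})$. Because $\frac38\cdot2<1$, (a) gives a Hadamard matrix of order $h$ for large $t$. Now apply Theorem 3. $\square$

PROOF OF COROLLARY 1. Let $q\equiv1\pmod4$ be a large prime and put $b=q+1-a$. Then $f(a)=ab(ab+b-a)$ is a monic quartic in $a$. Modulo a prime $\ell$ dividing $q^2-1$, it has at most four roots. It does not vanish at every residue, since $f(1)\equiv1$ if $\ell\mid q-1$ and $f(-1)\equiv-1$ if $\ell\mid q+1$. Thus at least one fifth of the residues modulo $\ell$ are not roots.

Let $e$ be the number of primes dividing $q^2-1$. By inclusion and exclusion, any $L$ consecutive integers include at least $5^{-e}L-5^e$ values of $a$ with $f(a)$ coprime to $q^2-1$. Since $25^e=q^{o(1)}$, every subinterval of $[1,q]$ of length $\sqrt q$ contains an $a$ for which $(q,a,b)$ is admissible. The limiting ratios $(q+1)/a$ in Theorem 2 are therefore dense in $[1,\infty)$, and a diagonal choice completes the proof. $\square$

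We turn to the multi-level construction.

PROOF OF LEMMA 4. Fix $J$ with $s^{-J}<\eta$, and put $n'=\lfloor n/s^J\rfloor$. Index $n's^J$ rows by $(z,t_1,\ldots,t_J)$, where $1\le z\le n'$ and $t_i\in Z_s$. Leave the other rows blank.

For $1\le i\le J$, take the largest $C_p$ of order at most $n's^{i-1}$. Pad it with blank rows so that its rows are indexed by $(z,t_1,\ldots,t_{i-1})$, and add $t_i$ to each entry. Regard the resulting columns as constant in the later coordinates, and call them the columns of type $i$. The total number of columns is $(1-o(1))n'(s^J-1)/(s-1)$, and the defect is $O(\log^{-2}n)$.

Summation over $t_i$ shows that a column of type $i$ is centered. It also shows that $\langle \mathbf x,\mathbf y\rangle_{uu'}=0$ when $\mathbf x$ has type $i$ and $\mathbf y$ has a smaller type, or when both have type $i$ and $u\ne u'$. The remaining case follows from (4). $\square$

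PROOF OF LEMMA 5. We first choose an array with the right total aliasing, and then equalize its nonzero aliasing.

Take $n_*>1/\eta$ rows of a matrix $C_p$ of order $k_*=p+1$, where

$$(1+2\eta)c<k_*/n_*<(1+4\eta)c .$$

This is possible for all large $p$. Call the columns $\mathbf x_1,\ldots,\mathbf x_{k_*}$. Their defects are at most $1/n_*$.

If column $j$ has $n_j\in\{n_*-1,n_*\}$ nonblank entries, orthogonality of the rows gives

$$\sum_{j'\ne j}|\langle \mathbf x_j,\mathbf x_{j'}\rangle_{uu}|^2=\frac{n_j(p-n_j)}{n_*^2}\le \frac{k_*}{n_*}-1 .$$

For a pair $P=\{j,j'\}$ write $\alpha_P=\alpha(\mathbf x_j,\mathbf x_{j'})$. Then

$$(6)\qquad \sum_{P\ni j}\alpha_P\le(s-1)(k_*/n_*-1)\qquad\text{for every }j.$$

Let $\mathcal P$ be the set of pairs with $\alpha_P>0$. It is nonempty, because $k_*>n_*$.

Next we need nearly unbiased bases, which we obtain from nets in the manner of Wocjan and Beth [27]. Let $p_1<p_2$ be consecutive primes among those congruent to 1 modulo $s$. For $f\in F_{p_2}$, define an array $B_f$ as follows. Its rows are the pairs $(x,z)$ with $0\le x\le p_1$ and $0\le z\le p_2$. Its columns are the pairs $(y,g)$ with $0\le y\le p_1$ and $g\in F_{p_2}$. Its entries are

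$$C_{p_1}(x,y)+C_{p_2}(z,fx+g).$$

By (4), distinct columns of the same $B_f$ have $\langle\cdot,\cdot\rangle_{uu}=0$. For $f\ne f'$, the equation $fx+g=f'x+g'$ holds for at most one $x$. Columns of different arrays therefore have $|\langle\cdot,\cdot\rangle_{uu}|\le1/(p_1+1)$.

Let $\nu=(p_1+1)p_2$ be the number of columns of $B_f$. As $p_1\to\infty$, the number of rows is $(1+o(1))\nu$, the defect is $o(1)$, and $(p_1+1)^{-2}=(1+o(1))/\nu$. The ratio of successive possible values of $\nu$ tends to 1.

Keep the first array fixed and let $T\to\infty$. For each $P\in\mathcal P$, choose a family of arrays $B_f$ with

$$\nu_P=(1+o(1))\,T/\alpha_P$$

columns each. Assign an array of this family to every $j\in\{1,\ldots,k_*\}$. The two members of $P$ receive the same array, and the assigned arrays are otherwise distinct.

The columns of $M$ are indexed by $(j,l)$, where $l=(l_P)_{P\in\mathcal P}$ and $1\le l_P\le\nu_P$. Column $(j,l)$ is the Kronecker sum of $\mathbf x_j$ and, for each $P$, column $l_P$ of the array assigned to $j$ in family $P$. The ratio of columns to rows of $M$ tends to $k_*/n_*$, and its defect is at most $1/n_*+o(1)$.

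Join $(j,l)$ and $(j',l')$ when $P=\{j,j'\}\in\mathcal P$ and $l_P=l'_P$. For distinct columns that are not joined, some factor of each $\langle\cdot,\cdot\rangle_{uu}$ vanishes, so $\alpha=0$.

Put $\Pi=\prod_P\nu_P$. Joined columns use different arrays in every family other than $P$. Hence they have

$$\alpha\le(1+o(1))\,\alpha_P\prod_{P'\ne P}\nu_{P'}^{-1}=(1+o(1))\,T/\Pi .$$

The degree of $(j,l)$ is

$$\sum_{P\in\mathcal P,\ P\ni j}\frac{\Pi}{\nu_P}=(1+o(1))\frac{\Pi}{T}\sum_{P\ni j}\alpha_P .$$

By (6), we may take $w\Delta\le(1+o(1))(s-1)(k_*/n_*-1)$. The inequalities imposed on $n_*$ and $k_*$ were strict, so all the assertions hold for large $T$. $\square$

PROOF OF LEMMA 6. Scale down the weights in individual columns so that every column of $M$ has defect exactly $\delta_M$ and every column of $Q$ has defect exactly $\delta_Q$. This preserves the hypotheses.

Number the factors by $x=0,\ldots,r-1$, and number the copies of $\Gamma$ within each factor. In factor $x$, let vertex $g$ lie in copy $l_x(g)$ and occupy the position of column $j_x(g)$ of $M$. Define the entry in row $(x,i,z)$ and column $(y,g)$ to be

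$$C_{r-1}(x,y)+M(i,j_x(g))+Q(z,l_x(g)).$$

The columns are centered because those of $Q$ are, and the bound on the defect is immediate.

For columns $(y,g)$ and $(y',g')$, the quantity $\langle\cdot,\cdot\rangle_{uu'}$ equals

$$\frac1r\sum_x\chi_u(C_{r-1}(x,y))\,\overline{\chi_{u'}(C_{r-1}(x,y'))}\,\langle M_{j_x(g)},M_{j_x(g')}\rangle_{uu'}\,\langle Q_{l_x(g)},Q_{l_x(g')}\rangle_{uu'},$$

where the subscripts on $M$ and $Q$ denote columns. It vanishes for $u\ne u'$, by Lemma 4. Suppose $u=u'$.

If $g=g'$ and $y\ne y'$, the product of the last two factors is $(1-\delta_M)(1-\delta_Q)$ for every $x$. The sum is then zero by (4).

If $g\ne g'$, a nonzero term requires $g$ and $g'$ to lie in the same copy and to be adjacent there. This happens for at most one $x$. Squaring and summing over $u$ gives $A_2\le w/r^2$. $\square$

The proof of Lemma 7 uses Spencer's theorem [23] in the following form. For a real $m'\times n$ matrix $A$ with entries in $[-1,1]$, some sign vector $\sigma$ satisfies

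$$\|A\sigma\|_\infty=O\bigl(\sqrt{n\log(2+m'/n)}\bigr).$$

The rounding of binary digits is due to Lovász, Spencer and Vesztergombi [20], and its use for several colors to Doerr and Srivastav [9].

PROOF OF LEMMA 7. Put $\tau=\delta N$ and $\rho=\sqrt{\tau\log(2+m/\tau)}$. We first prove a claim.

*Let $A$ have $O(m)$ rows, with complex entries of modulus at most 1. Let $\pi$ be a vector with entries in $[0,1]$ and sum at most $\tau$. Then there is a $0$–$1$ vector $\zeta$ with sum at most $\tau$ and $\|A(\zeta-\pi)\|_\infty=O(\rho)$.*

Separate real and imaginary parts. Truncate the binary expansions of the entries of $\pi$, so far out that the error is at most 1. Suppose all entries are multiples of $2^{-j}$, where $j\geq1$. At most $2^j\tau$ of them are odd multiples. Add $\pm2^{-j}$ to these, with signs from Spencer's theorem, reversing all signs if necessary so that the sum does not increase. The entries stay in $[0,1]$ and become multiples of $2^{-j+1}$, and the error incurred is $O(2^{-j/2}\rho)$. Summing over $j$ proves the claim.

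Now replace the columns one at a time. Let the current column have entries $(\theta_i,\ell_i)$, so that $\sum(1-\theta_i)\le\sum(1-\theta_i^2)\le\tau$. Let $\phi$ range over the all-ones vector and the vectors $\overline{\chi_{u'}(\mathbf y)}$, where $\mathbf y$ is any other column in its current state. The claim, with $\pi_i=1-\theta_i$, gives a set $Z$ of at most $\tau$ rows such that, for all $u$ and $\phi$,

$$\sum_{i\notin Z}\omega^{u\ell_i}\phi_i=\sum_i\theta_i\omega^{u\ell_i}\phi_i+O(\rho).$$

Outside $Z$, keep the level $\ell_i$ with weight 1.

Apply the claim on $Z$ with the constant vector $1/s$, then on the unselected rows of $Z$ with $1/(s-1)$, and so on. This partitions $Z$ into sets $Z^{(0)},\ldots,Z^{(s-1)}$ with

$$\sum_{i\in Z^{(\ell)}}\phi_i=\frac1s\sum_{i\in Z}\phi_i+O(\rho).$$

Assign level $\ell$ on $Z^{(\ell)}$. Since $\sum_\ell\omega^{u\ell}=0$, these rows contribute $O(\rho)$ to each sum $\sum_i\chi_u(x_i)\phi_i$. Every such sum has thus changed by $O(\rho)$.

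The original column was centered. Taking $\phi=\mathbf 1$ therefore shows that each level now occurs $N/s+O(\rho)$ times, and changing $O(\rho)$ further entries makes the column balanced.

Each pair of columns is affected twice in this process. Hence each $\langle\cdot,\cdot\rangle_{uu'}$, and with it $\sqrt{A_2}$, changes by $O(\rho/N)$. $\square$

PROOF OF THEOREM 1. The lower bound is (2). Put $n=N/(s-1)$, so that $c=m/n$, and fix $0<\varepsilon<1$. We show that, for large $N$ and all $m$ in the stated range,

$$(7)\qquad \mu_s(N,m)\le\frac{s-1}{n}\Bigl(1-\frac1c+2\varepsilon\Bigr).$$

In both cases below, $\eta$ is a small positive constant. We apply Lemma 6 with $n_1=\lfloor N/(rn_0)\rfloor$ and append blank rows to reach $N$ rows. This increases no $A_2$ value, keeps the columns centered, and adds at most $1/n_1$ to the defect. We then delete any excess columns and apply Lemma 7.

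(i) Suppose $c\ge1/\varepsilon$. Choose a prime $k$ and an order $r\le k$ of a matrix $C_{r-1}$, both asymptotic to $(1-\eta)\sqrt n$. Let $M$ be a single row of $k$ entries, all of level 0 and weight 1. Its aliasing graph is complete, with bound $w=s-1$. Any $r$ parallel classes of the affine plane over $F_k$ give edge-disjoint factors on $v=k^2$ vertices.

The array $Q$ has at least $(1-\eta)n_1/(s-1)\sim\sqrt n$ columns, which exceeds $v/k=k$. Lemma 6 gives $rk^2\sim(1-\eta)^3n^{3/2}$ columns, which exceeds $(N/s)^{3/2}$ when $\eta$ is small. All pairs have

$$A_2\le\frac{s-1}{r^2}\sim\frac{s-1}{(1-\eta)^2n}.$$

The defect is $O(\log^{-2}N)$, so rounding changes $\sqrt{A_2}$ by $O((N\log N)^{-1/2})$. For small $\eta$ and large $N$, we obtain $A_2\le(1+\varepsilon)(s-1)/n$. This implies (7), because $1/c\le\varepsilon$.

(ii) Suppose $c<1/\varepsilon$. Round $c$ up to the next member of the finite set $\{1+j\varepsilon:1\le j\le\varepsilon^{-2}\}$. This changes $1/c$ by at most $\varepsilon$. Since columns may be deleted, it suffices to treat one fixed $c>1$, and to construct a design with at least $cn$ columns satisfying (7) with $\varepsilon$ in place of $2\varepsilon$.

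Take $M$, $w$, $\Delta$ and the aliasing graph $\Gamma$ from Lemma 5. Form two copies of $\Gamma$ and join each vertex of degree less than $\Delta$ to its twin. Repeating this operation gives a $\Delta$-regular graph $\Gamma^*$ that contains a spanning $\Gamma$-factor.

Let $v$ be a large even multiple of the order of $\Gamma^*$. Choose $0\le j<\Delta$ with $\Delta\mid v-1-j$, and delete a $j$-regular graph from the complete graph on $v$ vertices. By Lemma 2, the rest splits into $\Gamma^*$-factors. Hence there are at least $v/\Delta-1$ edge-disjoint $\Gamma$-factors.

Let $r$ be the largest order of a matrix $C_{r-1}$ that is at most $v/\Delta-1$. Take the least such $v$ with $rv\ge cn$. As $N\to\infty$, we have $r\sim v/\Delta$ and $rv\sim cn$. The array $Q$ has enough columns, because

$$\frac{(1-\eta)n_1}{s-1}\sim\frac{(1-\eta)v}{cn_0}\ge(1-\eta)(1+2\eta)\frac vk$$

and $(1-\eta)(1+2\eta)>1$. Lemma 6 gives defect at most $2\eta$ for large $N$, and

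$$A_2\le\frac{w}{r^2}\sim\frac{w\Delta}{cn}\le\frac{s-1}{n}\Bigl(1-\frac1c+4\eta\Bigr).$$

Rounding changes $\sqrt{A_2}$ by $O\bigl(\sqrt{\eta\log(2+c/\eta)/N}\bigr)$, with a constant depending only on $s$. Choosing $\eta$ small, and then $N$ large, completes the proof. $\square$

**6. Some parameters and comparison.** Table 1 lists some admissible triples. Each row gives two infinite families of equiangular matrices. None of the limiting ratios is an integer or has the form $k/(k-1)$.

TABLE 1
*Some families of exactly optimal two-level designs*

| $q$ | $a$ | $b$ | $h$ | Columns | Rows | Limiting ratios |
|---|---|---|---|---|---|---|
| 9 | 7 | 3 | $(21r-4)/10$ | $10rh$ | $(7r+1)h,\ (3r-1)h$ | $10/7,\ 10/3$ |
| 17 | 5 | 13 | $(65r+8)/18$ | $18rh$ | $(5r+1)h,\ (13r-1)h$ | $18/5,\ 18/13$ |
| 17 | 11 | 7 | $(77r-4)/18$ | $18rh$ | $(11r+1)h,\ (7r-1)h$ | $18/11,\ 18/7$ |
| 25 | 7 | 19 | $(133r+12)/26$ | $26rh$ | $(7r+1)h,\ (19r-1)h$ | $26/7,\ 26/19$ |

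For two levels, the cases of Theorem 1 in which $c$ is an integer or tends to infinity are close to what can be derived from [15, 27]. The main additions are the other values of $c$ and the removal of every restriction on $s$.

Within their common range, the designs of Theorem 1 reduce the largest projected $A_2$ value in Theorem 7 of [28] by a factor of at least $(1-o(1))N/s^2$. On the other hand, the designs of [28] are exactly optimal under generalized minimum aberration and are available for small run sizes. Ours depend on Lemma 2, whose threshold is very large. They identify the correct benchmark for the minimax criterion, but they do not replace tables of small designs. Theorem 1 also does not determine the order of $\mu_s(N,m)$ when $c\to1$.

Some upper limit on $m$ in Theorem 1 is necessary. For $s=2$, Levenshtein's bound [19] shows that the formula fails when $m\ge\gamma N^2$ for a fixed $\gamma>1/2$. When $N$ is a power of 4, Kerdock codes give $N^2/2$ sign columns with $|s_{ij}|\le\sqrt N$ [5]. We do not know whether Theorem 1 holds for all large run sizes when $m$ lies between the orders $N^{3/2}$ and $N^2$.
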